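# Tight Dimensionality Reduction for Euclidean Maximum Matching and Max-TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao et al. (ICML 2025) showed that a Gaussian map into $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ dimensions preserves near-optimal maximum matchings and maximum tours of any set of doubling dimension $\lambda$. We prove that the optimal target dimension is $\Theta(1+\lambda/\varepsilon^2)$, for every $\varepsilon>0$ and every $\lambda$ above an absolute constant. Gaussian maps attain this bound, and the lower bound holds against all data-oblivious maps, including nonlinear ones. We also determine how much a Gaussian map into $t$ dimensions can inflate the optimal value of an $n$-point set. For both problems the worst-case factor is $\sqrt{1+\sqrt{1-n^{-2/t}}}\pm O(t^{-1/4})$. Finally, we confirm the conjecture of Gao et al. that a constant target dimension gives a $(\sqrt2+\varepsilon)$-approximation of max TSP.

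## 1 Introduction

A common way to solve a geometric problem in $\mathbb R^d$ is to map the input to $\mathbb R^t$, solve the problem there, and return the same combinatorial solution. Low-dimensional algorithms often take time exponential in $t$, so even a logarithmic factor in $t$ matters. In streaming and distributed settings the map should also be *data-oblivious*, that is, drawn before the input is seen.

The Johnson–Lindenstrauss (JL) lemma gives an oblivious map that preserves all distances among $n$ points with $t=O(\varepsilon^{-2}\log n)$. The all-pairs problem is now fully understood [LN17, AK17, Jai26]. For a specific objective, $\log n$ can often be replaced by the doubling dimension $\lambda$ of the input. This is known for nearest neighbors [IN07], facility location [NSIZ21, HJKY25] and $k$-center [JKS24]. It is also known, with additional terms, for minimum spanning trees [NSIZ21] and min-sum clustering [DK26].

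Gao, Jayaram, Kolbe, Sapir, Schwiegelshohn, Silwal and Waingarten [GJK+25] extended this line of work to maximization. By their main theorem, $t=O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ ensures that every $(1+\varepsilon)$-approximate maximum matching or tour of the image is $(1+O(\varepsilon))$-approximate for the input. Their lower bound is $\Omega(\lambda)$, and it concerns the optimal value under Gaussian maps. To our knowledge, neither bound has been improved. This leaves the following question.

*What is the best tradeoff between target dimension and solution quality, and can any oblivious map beat a Gaussian matrix?*

### 1.1 Our Contributions

We answer the question up to constant factors. Call a random map $f:\mathbb R^d\to\mathbb R^t$ an *$(\varepsilon,\lambda)$-reduction* if the following holds for every set $P$ of doubling dimension at most $\lambda$. With probability at least $2/3$, every $(1+\frac12\min\{\varepsilon,1\})$-approximate solution for $f(P)$ is $(1+\varepsilon)$-approximate for $P$.

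**Theorem 1.1.** *There are absolute constants $\lambda_0,C$ such that the following holds for maximum matching and for max TSP. For all $\varepsilon>0$, $\lambda\ge\lambda_0$ and $d\ge C\lambda\max\{1,\varepsilon^{-2}\}$, the least target dimension of an $(\varepsilon,\lambda)$-reduction is $\Theta(1+\lambda/\varepsilon^2)$. A Gaussian matrix attains it.*

This combines Theorems 2.1 and 3.1. The theorem allows $\varepsilon>1$, so for $t<\lambda$ the best approximation ratio is $\Theta(\sqrt{\lambda/t})$. A tradeoff of this form was known for $k$-center under Gaussian maps [JKS24]. We also improve the other upper bounds of [GJK+25].

| Problem | [GJK+25] | This paper | Reference |
|---|---|---|---|
| Max matching, max TSP | $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ | $O(\varepsilon^{-2}\lambda)$ | Thm 2.1 |
| | $\Omega(\lambda)$, Gaussian maps | $\Omega(\varepsilon^{-2}\lambda)$, all oblivious maps | Thm 3.1 |
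| Max $k$-hypermatching | $O(\varepsilon^{-2}\lambda k^2\log\frac k\varepsilon)$ | $O(\varepsilon^{-2}\lambda)$ | Thm 2.1 |
| Subgraph diversity | $O(\varepsilon^{-2}(\lambda\log\frac1\varepsilon+\log k))$ | $O(\varepsilon^{-2}(\lambda+\log k))$ | Thm A.1 |
| Max spanning tree, max $k$-coverage | $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ | $O(\varepsilon^{-2}\lambda)$ | Thm A.2 |

*Table 1: Target dimension for accuracy $1+\varepsilon$, where $\varepsilon<1$.*

The upper bounds combine a standard chaining inequality with the idea from [GJK+25] of charging errors to individual points. Most of the new work is in the lower bound and in the results described next. Our lower bound concerns the transfer of near-optimal solutions. It makes no claim about nonlinear maps that preserve only the optimal value.

**Threshold phenomena.** Gao et al. showed that a Gaussian map inflates the maximum matching value by at most about $\sqrt2$, and that this factor is approached when $1\ll t\ll\log n$. For max TSP they proved a factor $2+\varepsilon$ and conjectured $\sqrt2+\varepsilon$. Theorem 4.1 proves this conjecture.

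Theorem 5.1 then determines the whole transition for both problems. At $t=\beta\ln n$, the worst-case inflation converges to $\sqrt{1+\sqrt{1-e^{-2/\beta}}}$ as $n\to\infty$. It therefore decreases continuously from $\sqrt2$ to $1$ as $\beta$ grows.

### 1.2 Preliminaries

Throughout, $P\subset\mathbb R^d$ has $n\ge3$ points, and $C,C_0,C_1$ are absolute constants. The value of $C$ may change between occurrences. We write $x^+=\max\{x,0\}$.

We write $\operatorname{ddim}(P)\le\lambda$ if every ball of $P$ is covered by $2^\lambda$ balls of half the radius, and we assume $\lambda\ge1$. A *Gaussian JL map* $G$ is a $t\times d$ matrix with independent $N(0,1/t)$ entries. For a unit vector $x$,
$$\mathbf E\big|\|Gx\|-1\big|\le \mathbf E\big|\|Gx\|^2-1\big|\le\sqrt{2/t}.\tag{1}$$

A *regular problem of degree $h\ge1$* is a nonempty family of $h$-regular graphs on $P$ that is closed under permuting $P$. Its members are called solutions. Examples are perfect matchings ($h=1$), tours ($h=2$), and $k$-hypermatchings, which are partitions into $k$-cliques ($h=k-1$).

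For a map $f$, let $\operatorname{cost}_f(S)=\sum_{pq\in S}\|f(p)-f(q)\|$, and let $\operatorname{opt}(f(P))$ be its maximum over solutions. We omit $f$ when it is the identity. A solution is *$\alpha$-approximate* if its cost is at least $1/\alpha$ times the optimum. Images are multisets, and $\operatorname{med}(A)=\min_c\sum_{p\in A}\|p-c\|$ is the 1-median cost of a multiset $A$.

**Lemma 1.2.** *For every regular problem and every $f$,*
$$\tfrac h2\operatorname{med}(f(P))\le\operatorname{opt}(f(P))\le h\operatorname{med}(f(P)).$$

*Proof.* The upper bound is the triangle inequality. A uniformly random relabeling of a solution has expected cost $\frac{h}{2(n-1)}\sum_p\sum_q\|f(p)-f(q)\|$, and each inner sum is at least $\operatorname{med}(f(P))$. ∎

We use the matrix deviation inequality. Let $w(T)=\mathbf E\sup_{x\in T}\langle g,x\rangle$, where $g$ is a standard Gaussian vector.

**Lemma 1.3** ([Sch06, LMPV17]; see [Ver18, §9.1]). *For bounded $T\subset\mathbb R^d$ and $u\ge0$, with probability at least $1-2e^{-u^2}$,*
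$$\sup_{x\in T}\big|\|Gx\|-\|x\|\big|\le \frac{C}{\sqrt t}\Big(w(T)+(1+u)\sup_{x\in T}\|x\|\Big).$$

If $\operatorname{ddim}(P)\le\lambda$ and $p\in P$, then $P\cap B(p,r)$ is covered by $2^{j\lambda}$ balls of radius $2^{-j}r$. As in [IN07], Dudley's inequality gives
$$w(P\cap B(p,r))\le Cr\sqrt\lambda.\tag{2}$$

## 2 Maximum Matching and Max-TSP for Doubling Sets

**Theorem 2.1.** *Consider any regular problem, any $t\ge1$, and any $P$ with $\operatorname{ddim}(P)\le\lambda$.*

*(a) For $0<\delta<1$, with probability at least $1-\delta$, every solution $S$ satisfies*
$$|\operatorname{cost}_G(S)-\operatorname{cost}(S)|\le C\sqrt{(\lambda+\ln(1/\delta))/t}\cdot\operatorname{opt}(P).$$

*(b) For $\alpha\ge1$, with probability at least $4/5$, every $\alpha$-approximate solution for $G(P)$ is $\alpha\big(1+C\sqrt{(\lambda+\ln\alpha)/t}\big)$-approximate for $P$.*

Taking $\alpha=1+\frac12\min\{\varepsilon,1\}$ in (b) gives the upper bound of Theorem 1.1. The theorem follows from a lemma that splits the error on each pair into a relative error and a charge to the two endpoints.

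**Lemma 2.2.** *Let $\operatorname{ddim}(P)\le\lambda$ and $u\ge0$, and put $\theta=C_0(\sqrt\lambda+u)/\sqrt t$. There are random variables $\phi_p\ge0$ with $\sum_p\mathbf E\phi_p\le 8C_0e^{-u^2}\operatorname{med}(P)/\sqrt t$ such that, for all $p,q\in P$,*
$$\big|\|Gp-Gq\|-\|p-q\|\big|\le2\theta\|p-q\|+\phi_p+\phi_q.$$

*Proof of Theorem 2.1.* Put $Z=h\sum_p\phi_p$. Summing Lemma 2.2 over the edges of $S$ and using Lemma 1.2 gives
$$|\operatorname{cost}_G(S)-\operatorname{cost}(S)|\le2\theta\operatorname{cost}(S)+Z,\qquad \mathbf EZ\le16C_0e^{-u^2}\operatorname{opt}(P)/\sqrt t.\tag{3}$$
Part (a) follows from Markov's inequality with $u^2=\ln(1/\delta)$.

For (b), we first claim that with probability at least $9/10$,
$$\operatorname{opt}(G(P))\ge\operatorname{opt}(P)/(1+C_1/\sqrt t).\tag{4}$$
Fix an optimal solution for $P$. If $t>800$, apply (1) to its edges and use Markov's inequality. If $t\le800$, a fixed vector shrinks by a factor of more than $600$ with probability at most $1/20$, as its first image coordinate shows. So with probability at least $9/10$, edges carrying half of the optimal cost shrink by a factor of at most $600$. This proves (4).

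Now take $u^2=\ln\alpha+C$. By (3), with probability at least $9/10$ we have $Z\le\operatorname{opt}(P)/(2\alpha(1+C_1)\sqrt t)$. When both events hold, every $\alpha$-approximate solution $S$ for $G(P)$ satisfies
$$(1+2\theta)\operatorname{cost}(S)\ge\frac{\operatorname{opt}(G(P))}{\alpha}-Z\ge\frac{\operatorname{opt}(P)}{\alpha(1+C_1/\sqrt t)}\Big(1-\frac1{2\sqrt t}\Big).$$
Rearranging gives (b). ∎

### 2.1 Proving Lemma 2.2

Place the origin at a 1-median of $P$. For $p\in P$ and $r>0$, define
$$\Xi(p,r)=\max_{q\in P\cap B(p,r)}\big|\|Gp-Gq\|-\|p-q\|\big|.$$
By Lemma 1.3 and (2), for a suitable $C_0$ and all $v\ge0$,
$$\Pr\big(\Xi(p,r)>C_0r(\sqrt\lambda+v)/\sqrt t\big)\le2e^{-v^2}.$$
Integrating over $v\ge u$ gives $\mathbf E(\Xi(p,r)-\theta r)^+\le2C_0re^{-u^2}/\sqrt t$.

Let $r_j=2^{1-j}\|p\|$ and $\phi_p=\sum_{j\ge0}(\Xi(p,r_j)-\theta r_j)^+$, with $\phi_p=0$ if $p=0$. Since $\sum_jr_j=4\|p\|$, the bound on the expectation holds.

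Given $p\ne q$, assume $\|q\|\le\|p\|$. Then $r_j/2<\|p-q\|\le r_j$ for some $j\ge0$. The error on this pair is at most
$$\Xi(p,r_j)\le\theta r_j+\phi_p\le2\theta\|p-q\|+\phi_p.\qquad∎$$

## 3 Lower Bound for All Oblivious Maps

The parameter $K$ below covers any constant hidden in a guarantee of the form "$1+\varepsilon$ implies $1+O(\varepsilon)$".

**Theorem 3.1.** *Consider maximum matching or max TSP. Let $K\ge1$, $\varepsilon>0$, $\lambda\ge\lambda_0$ and $d\ge C\lambda\max\{1,\varepsilon^{-2}\}$. Let $f:\mathbb R^d\to\mathbb R^t$ be a random map, not necessarily linear. Suppose that for every $P$ with $\operatorname{ddim}(P)\le\lambda$, with probability at least $2/3$, every $(1+\min\{\varepsilon,1\}/K)$-approximate solution for $f(P)$ is $(1+\varepsilon)$-approximate for $P$. Then*
$$t=\Omega\Big(\frac{\lambda}{\varepsilon^2\log(2K)}\Big).$$

Small and large $\varepsilon$ need different instances. For small $\varepsilon$ we plant a solution among weakly correlated points. For large $\varepsilon$ we use a dense subset of a sphere, which defeats even data-dependent maps.

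**Lemma 3.2.** *Theorem 3.1 holds for $\varepsilon\le1/2500$.*

**Lemma 3.3.** *For $m\ge4$ and $0<\eta\le1/8$ there is a finite set $P\subset\mathbb R^m$ of even size with the following property. For every $t\le m$ and every $f:P\to\mathbb R^t$, each of the two problems has a solution $S$ with*
$$\operatorname{cost}_f(S)\ge(1-4\eta)\operatorname{opt}(f(P)),\qquad \operatorname{cost}(S)\le C\sqrt{t\ln(1/\eta)/m}\cdot\operatorname{opt}(P).$$

Lemma 3.3 is proved in Appendix B.

*Proof of Theorem 3.1.* By Lemma 3.2 we may assume $\varepsilon>1/2500$. Put $m=\lfloor\lambda/3\rfloor$ and $\eta=\min\{\varepsilon,1\}/(8K)$. If $t>m$ we are done.

Otherwise take $P$ from Lemma 3.3. A volume argument gives $\operatorname{ddim}(P)\le m\log_25\le\lambda$. For every outcome of $f$, the solution from the lemma is $(1+8\eta)$-approximate for $f(P)$. The hypothesis therefore forces $1\le(1+\varepsilon)C\sqrt{t\ln(1/\eta)/m}$, which is the claim. ∎

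### 3.1 Proving Lemma 3.2

We show that noisy images of the points suffice to recover most of a planted solution, and then bound the information that these images carry. Encoding arguments for dimension lower bounds appear in [JW13, LN17, AK17]. The following strong data processing inequality was applied to correlation estimation in [HLPS19].

**Fact 3.4** ([AG76]). *Let $(X,Y)$ consist of independent pairs of uniform signs, each pair having correlation $-\rho$. If $U$ is conditionally independent of $Y$ given $X$, then $I(U;Y)\le\rho^2I(U;X)$.*

Information is measured in nats. Put $m=\lfloor2^{\lambda-1}\rfloor$ and $\rho=2500\varepsilon$. Choosing $\lambda_0$ large makes $m$ exceed any given absolute constant. By restricting to a subspace, assume that $d$ is even.

**The instance.** Draw $X_1,\dots,X_m$ independently and uniformly from $\{\pm1\}^d$.

- For matching, each coordinate of $Y_i$ is an independent noisy copy of the same coordinate of $X_i$, with correlation $-\rho$. The planted solution consists of the edges $X_iY_i$.
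- For TSP, the first half of $Y_i$ is generated in this way from $X_i$, and the second half from $X_{i+1}$, with indices modulo $m$. The planted tour is $X_1Y_1X_2Y_2\cdots X_mY_m$.

In both cases $Y=(Y_i)_i$ is uniform, and Fact 3.4 applies to $(X,Y)$. The set $P$ of these $2m$ points has $\operatorname{ddim}(P)\le\lambda$.

Let $\gamma=\sqrt{1+\rho/h}-1$, so that $\rho/5\le\gamma\le0.42$. By Hoeffding's inequality, with probability at least $0.99$, planted edges have length $(1\pm\varepsilon)(1+\gamma)\sqrt{2d}$ and all other pairs are at distance $(1\pm\varepsilon)\sqrt{2d}$. In that case, a $(1+\varepsilon)$-approximate solution that misses a fraction $\beta$ of the planted edges satisfies
$$1+(1-\beta)\gamma\ge(1-3\varepsilon)(1+\gamma).$$
Hence $\beta\le25\varepsilon/\rho=1/100$.

By averaging, we can fix a deterministic $f$ for which the following event has probability at least $0.65$.

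> **(E1)** Every $(1+\varepsilon/K)$-approximate solution for $f(P)$ misses at most $m/50$ planted edges.

**Normalizing the map.** Let $B(c,R)$ be a smallest closed ball that contains $f(X_1)$ with probability at least $0.99$. Call $x$ an *outlier* if $f(x)\notin B(c,R)$. Put $g(x)=(f(x)-c)/R$ if $x$ is not an outlier and $R>0$, and put $g(x)=0$ otherwise. Then $\|g\|\le1$, and any two non-outliers satisfy $\|f(x)-f(y)\|=R\|g(x)-g(y)\|$.

If $R>0$, minimality implies that each of the independent pairs $X_{2i-1}X_{2i}$ has image length above $R/2$ with probability at least $0.01$. These disjoint pairs extend to a solution. By Chernoff bounds, the following event has probability at least $0.98$.

> **(E2)** There are at most $m/25$ outliers, and $\operatorname{opt}(f(P))\ge mR/800$.

**The sketch.** Put $\delta=\varepsilon/(12800K)$ and $\sigma=\delta/\sqrt{6\ln m}$. With independent $Z_i\sim N(0,I_t)$, define
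$$V_i=g(X_i)+\sigma Z_i,\qquad J_i=\lfloor\sigma^2\|Z_i\|^2/\delta^2\rfloor,\qquad U=(V_i,J_i)_{i\le m}.$$
The capacity of the Gaussian channel gives $I(X_i;V_i)\le\frac t2\ln(1+\frac1{\sigma^2t})$. The nonnegative integer $J_i$ has mean at most $t$, so its entropy is at most $1+\ln(1+t)\le2t$. By Fact 3.4,
$$I(U;Y)\le\rho^2mt\Big(2+\frac12\ln\Big(1+\frac{6\ln m}{\delta^2t}\Big)\Big).\tag{5}$$

Let $\ell_{ij}=\|g(X_i)-g(Y_j)\|$, and estimate it by
$$\hat\ell_{ij}=\sqrt{(\|V_i-g(Y_j)\|^2-\delta^2J_i)^+}.$$
Except with probability $2m^2e^{-3\ln m}\le0.01$, all $i,j$ satisfy $\sigma|\langle Z_i,g(X_i)-g(Y_j)\rangle|\le\delta\ell_{ij}$. Expanding the square then gives $\ell_{ij}^2-2\delta\ell_{ij}\le\hat\ell_{ij}^2\le(\ell_{ij}+\delta)^2$. This implies the following event.

> **(E3)** $|\hat\ell_{ij}-\ell_{ij}|\le2\delta$ for all $i,j$.

**Decoding.** Shuffle $Y$ by an independent uniform permutation $\pi$, setting $Y'_{\pi(i)}=Y_i$. The decoder sees $(U,Y')$, so it can compute the estimate between each $X_i$ and each $Y'_j$. It works with the $2m$ labels of these points.

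For every set $B$ of at most $m/10$ pairs of labels, the decoder considers the solutions that contain $B$ and whose other edges each join an $X$-label to a $Y'$-label. If there are any, it picks one, $\hat S_B$, that maximizes the total estimate outside $B$. It outputs the list $\mathcal L$ of all permutations $\pi'$ such that some $\hat S_B$ contains $X_iY'_{\pi'(i)}$ for all but at most $m/50$ indices $i$.

There are at most $(2m)^{m/5}$ sets $B$. Given $\hat S_B$, each $\pi'(i)$ is either one of at most two neighbors of $X_i$ or an exception. Therefore
$$|\mathcal L|\le(2m)^{m/5}\,3^m\,m^{m/50}\le m^{-m/2}\,m!.\tag{6}$$

We claim that (E1)–(E3) imply $\pi\in\mathcal L$. Let $S^*$ be optimal for $f(P)$. Let $B$ consist of its edges that are not planted or that touch an outlier. Then $|B|\le m/50+2m/25=m/10$, and $S^*$ is a candidate for $\hat S_B$.

The graphs $\hat S_B\setminus B$ and $S^*\setminus B$ have the same degrees, so neither touches an outlier. Each has at most $2m$ edges. By (E3) and (E2),
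$$\operatorname{cost}_f(\hat S_B)\ge\operatorname{opt}(f(P))-8\delta mR\ge\Big(1-\frac\varepsilon{2K}\Big)\operatorname{opt}(f(P)).$$
Now (E1) gives $\pi\in\mathcal L$. Thus $\Pr(\pi\in\mathcal L)\ge1/2$.

**Conclusion.** Let $\mathbb P$ be the law of $(\pi,U,Y')$, and let $\mathbb Q$ be the product of its three marginals. Shuffling preserves the uniform law of $Y$, so $\mathrm{KL}(\mathbb P\|\mathbb Q)=I(U;Y)$. By (6), the event $\pi\in\mathcal L$ has $\mathbb Q$-probability at most $m^{-m/2}$. Data processing gives
$$I(U;Y)\ge\tfrac12\ln(m^{m/2})-\ln2\ge\tfrac15m\ln m.$$
Compare this with (5), and put $x=\ln m/(\varepsilon^2t)$. We get $x\le C(1+\ln(1+CK^2x))$, so $x=O(\log(2K))$. Since $\ln m=\Omega(\lambda)$, the lemma follows. ∎

## 4 $\sqrt2$-Approximation for Max-TSP

We now drop the doubling assumption. In this section $\operatorname{opt}$ refers to max TSP.

**Theorem 4.1.** *Let $\kappa_t=\mathbf E\|Gx\|$ for a unit vector $x$. For every $P$ and every $t\ge1$,*
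$$\kappa_t\operatorname{opt}(P)\le\mathbf E\operatorname{opt}(G(P))\le\sqrt2\,\kappa_t\operatorname{opt}(P).$$
*For $t\ge C\varepsilon^{-2}$, the ratio $\operatorname{opt}(G(P))/\operatorname{opt}(P)$ lies in $[1-\varepsilon,\sqrt2+\varepsilon]$ with probability at least $2/3$.*

Gao et al. [GJK+25, Appendix E] observed that such a bound would follow if every point set had a tour whose diametral balls share a point. That remains an open problem [Pol25]. We avoid it by using two centers, one for the tails of the edges and one for their heads. The idea of maximizing squared lengths comes from [HPSS19, PPV24].

**Lemma 4.2.** *Every $P$ satisfies $\operatorname{opt}(P)\ge\sqrt2\operatorname{med}(P)$.*

*Proof of Theorem 4.1.* Let $S$ be an optimal tour of $P$, and let $c$ be a 1-median. Then
$$\operatorname{cost}_G(S)\le\operatorname{opt}(G(P))\le2\sum_p\|G(p-c)\|.$$
Take expectations and apply Lemma 4.2. For the second statement, apply (1) and Markov's inequality to the two outer sums. ∎

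*Proof of Lemma 4.2.* Take a tour that maximizes the sum of squared edge lengths. Orient its edges as $(a_i,b_i)$ along the tour, and let $\ell_i=\|a_i-b_i\|$ and $L=\sum_i\ell_i$. Replacing $a_ib_i,a_jb_j$ by $a_ia_j,b_ib_j$ gives a tour, so
$$\|a_i-a_j\|^2+\|b_i-b_j\|^2\le\ell_i^2+\ell_j^2.\tag{7}$$

Put $z_i=(a_i,b_i)\in\mathbb R^{2d}$. Let $\nu$ be the probability vector with $\nu_i\propto1/\ell_i$, and let $\bar z=(c,c')=\sum_i\nu_iz_i$. By (7),
$$\sum_i\nu_i\|z_i-\bar z\|^2=\frac12\sum_{i,j}\nu_i\nu_j\|z_i-z_j\|^2\le\sum_i\nu_i\ell_i^2.$$
Equivalently, $\sum_i\|z_i-\bar z\|^2/\ell_i\le L$. Cauchy–Schwarz then gives $\sum_i\|z_i-\bar z\|\le L$. Both $(a_i)$ and $(b_i)$ enumerate $P$, so
$$2\operatorname{med}(P)\le\sum_i\big(\|a_i-c\|+\|b_i-c'\|\big)\le\sqrt2\,L.\qquad∎$$

## 5 The Threshold Curve for Maximum Matching and Max-TSP

Define
$$\psi(s)=\sqrt{1-e^{-2s/t}},\qquad D=\sqrt{1+\psi(\ln n)}=\sqrt{1+\sqrt{1-n^{-2/t}}}.$$
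For $s,s'\ge0$ we have
$$\psi(s+s')\le\psi(s)+\sqrt{2s'/t}.\tag{8}$$

**Theorem 5.1.** *Consider maximum matching or max TSP, and any $t\ge1$.*

*(a) Every $n$-point set $P$ satisfies $\mathbf E\big(\operatorname{opt}(G(P))/\operatorname{opt}(P)-D\big)^+\le Ct^{-1/4}$.*

*(b) The set $P=\{e_1,\dots,e_n\}$ satisfies $\mathbf E\operatorname{opt}(G(P))/\operatorname{opt}(P)\ge D-Ct^{-1/4}$.*

Thus the regular simplex is asymptotically the worst input at every target dimension. Part (b) is proved in Appendix C.

Part (a) rests on two lemmas. The first bounds the stretch of an edge in terms of either its length or the distances from its endpoints to a center. The second shows that edges for which the center term dominates can be reconnected so as to realize that term in $P$.

Write $e(x)=\big|\|Gx\|^2-\|x\|^2\big|/\|x\|$, with $e(0)=0$.

**Lemma 5.2.** *For fixed $x,y\in\mathbb R^d$ there is a random variable $W\ge0$, with $\Pr(W\ge\psi(s))\le e^{-s}$ for all $s>0$, such that*
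$$\|Gx-Gy\|\le\sqrt{1+W}\,\max\Big\{\|x-y\|,\frac{\|x\|+\|y\|}{\sqrt2}\Big\}+e(x)+e(y).$$

**Lemma 5.3.** *Let $S$ be a perfect matching or a tour. Let $F\subseteq S$ be nonempty, and let $A$ be the multiset of its endpoints. One can replace $F$ by an edge set $F'$ with the same endpoints, obtaining a solution of the same kind, so that*
$$\operatorname{med}(A)\le\sqrt2\,\big(L+7\sqrt{L\ell}\big).$$
*Here $L$ is the total length of $F'$ and $\ell$ is its largest edge length.*

Lemma 5.3 is also proved in Appendix C.

*Proof of Theorem 5.1(a).* Place the origin at a 1-median. Put $\Delta=\sum_p\|p\|$ and $k=\lceil\sqrt t\rceil$. By Lemma 1.2, $h\Delta\le2\operatorname{opt}(P)$.

**A subspace of centers.** We use a low-dimensional subspace that contains approximate medians of all subsets, in the spirit of [SW18]. Let $V$ be spanned by the $k$ points of largest norm and the top $k$ eigenvectors of $\sum_{p\ne0}pp^\top/\|p\|$. (If there are fewer than $k$, take all of them.) Every point outside $V$ has norm at most $\Delta/k$.

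The matrix has trace $\Delta$. So, by Cauchy–Schwarz, every unit vector $v\perp V$ satisfies $\sum_p|\langle p,v\rangle|\le\Delta/\sqrt k$. If $c=\bar c+sv$ with $\bar c\in V$, then $\|p-\bar c\|\le\|p-c\|+|\langle p,v\rangle|$. Hence every multiset $A$ of points of $P$ with multiplicities at most $2$ satisfies
$$\min_{c\in V}\sum_{p\in A}\|p-c\|\le\operatorname{med}(A)+2\Delta/\sqrt k.\tag{9}$$

For each unordered pair $pq$, let $c_{pq}$ minimize $\|p-c\|+\|q-c\|$ over $c\in V$. Define
$$\Phi(pq)=\max\Big\{\|p-q\|,\frac{\|p-c_{pq}\|+\|q-c_{pq}\|}{\sqrt2}\Big\}.$$
Since $0\in V$, we have $\Phi(pq)\le\|p\|+\|q\|$. Extend $\Phi$ additively to edge sets.

**The optimum under $\Phi$.** Given a solution $S$, let $F$ consist of its edges with $\Phi(pq)>\|p-q\|$. Suppose that $F$ is nonempty, and let $A$ be its multiset of endpoints. No endpoint $p$ lies in $V$, since the choice $c=p$ would then give $\Phi(pq)=\|p-q\|$. So Lemma 5.3 applies with $\ell\le2\Delta/k$ and $L\le2\Delta$. Together with (9), it gives
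$$\Phi(F)\le\frac1{\sqrt2}\min_{c\in V}\sum_{p\in A}\|p-c\|\le L+16\Delta/\sqrt k.$$
Because $(S\setminus F)\cup F'$ is a solution, we conclude that
$$\Phi(S)\le\operatorname{opt}(P)+16\Delta/\sqrt k.\tag{10}$$
This bound is trivial when $F$ is empty.

**Comparing $G$ with $\Phi$.** Let $\xi_p$ be the maximum of $|\|Gx\|^2-1|$ over unit vectors $x\in V+\mathbb Rp$, and define $\xi_V\le\xi_p$ in the same way for $V$. These subspaces have dimension at most $2k+1$. The standard singular value bound for Gaussian matrices [Ver18, §4.6] gives $\mathbf E\xi_p\le Ct^{-1/4}$.

For $c\in V$, write $p-c=v+\tilde p$ with $v\in V$ and $\tilde p\perp V$. Then $\|\tilde p\|\le\|p\|$, and
$$e(p-c)\le\frac{\xi_V\|v\|^2+2\xi_p\|v\|\|\tilde p\|+\xi_p\|\tilde p\|^2}{\|p-c\|}\le\xi_V\|p-c\|+3\xi_p\|p\|.$$
It follows that $e(p-c_{pq})+e(q-c_{pq})\le4\xi_p\|p\|+4\xi_q\|q\|$.

Apply Lemma 5.2 to $p-c_{pq}$ and $q-c_{pq}$, and call the resulting variable $W_{pq}$. Put $\omega_p=\max_q(W_{pq}-\psi(\ln n))^+$. A union bound and (8) give $\Pr(\omega_p>\sqrt{2s/t})\le e^{-s}$, so $\mathbf E\omega_p\le\sqrt{2/t}$. Since $\sqrt{1+W_{pq}}\le D+\min\{\omega_p,\omega_q\}$, we obtain
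$$\|Gp-Gq\|\le D\,\Phi(pq)+(\omega_p+4\xi_p)\|p\|+(\omega_q+4\xi_q)\|q\|.$$
Summing over an arbitrary solution and using (10) gives
$$\operatorname{opt}(G(P))\le D\operatorname{opt}(P)+\frac{16D\Delta}{\sqrt k}+h\sum_p(\omega_p+4\xi_p)\|p\|.$$
The last two terms are nonnegative, and their expectation is at most $Ct^{-1/4}\operatorname{opt}(P)$. ∎

### 5.1 Proving Lemma 5.2

Let $a=\|x\|$ and $b=\|y\|$, and let $M$ denote the maximum in the statement. If $ab=0$, the claim holds with $W=0$. Otherwise put $\hat x=x/a$, $\hat y=y/b$, and
$$u=-\langle\hat x,\hat y\rangle,\qquad u'=\frac{-2\langle G\hat x,G\hat y\rangle}{\|G\hat x\|^2+\|G\hat y\|^2}.$$

Suppose first that $|u|<1$. The vectors $\hat x-\hat y$ and $\hat x+\hat y$ are orthogonal. Hence the squared factors $Q_-,Q_+$ by which $G$ stretches them are independent copies of $\chi^2_t/t$. As in Fisher's transformation for correlations,
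$$u'=\frac{(1+u)Q_--(1-u)Q_+}{(1+u)Q_-+(1-u)Q_+}=\frac{u+W_0}{1+uW_0},\qquad W_0=\frac{Q_--Q_+}{Q_-+Q_+}.$$
For $0<r<1$, the event $W_0\ge r$ says that $(1-r)Q_--(1+r)Q_+\ge0$. The exponential moment of this variable with parameter $tr/(2(1-r^2))$ equals $(1-r^2)^{t/2}$. So $W=W_0^+$ has the required tail.

If $|u|=1$, then $u'=u$, and we take $W=0$. In both cases $u'\le\frac{u+W}{1+uW}$. We claim that
$$a^2+b^2+2ab\,u'\le(1+W)M^2.\tag{11}$$

The bound on $u'$ is increasing in $u$. We may therefore increase $u$, if necessary, until $a^2+b^2+2abu=M^2$. This is possible because $a^2+b^2\ge(a+b)^2/2$. Now
$$\frac{u+W}{1+uW}=u+W\,\frac{1-u^2}{1+uW},$$
so it suffices to show that $2ab\frac{1-u^2}{1+uW}\le M^2$.

- If $u\ge0$, the left side is at most $2ab\le M^2$.
- If $u<0$, it is at most $2ab(1-u)=(a+b)^2-M^2\le M^2$.

This proves (11). Finally, since $|u'|\le1$ and $a+b\le\sqrt2M$,
$$\begin{aligned}\|Gx-Gy\|^2&=a^2\|G\hat x\|^2+b^2\|G\hat y\|^2+ab\,u'(\|G\hat x\|^2+\|G\hat y\|^2)\\&\le(1+W)M^2+(a+b)(e(x)+e(y))\\&\le\big(\sqrt{1+W}\,M+e(x)+e(y)\big)^2.\qquad∎\end{aligned}$$

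## A Diversity Measures and Problems with Large Optimal Value

The reductions in this section are those of [GJK+25, Appendices A and B]. We replace their net estimate with Lemma 1.3. Let $0<\varepsilon<1$ and $\operatorname{ddim}(P)\le\lambda$.

For a $k$-point set $S$ with $k\ge2$, let $\operatorname{div}(S)$ be the minimum or the maximum total length over a fixed family of loopless multigraphs on $S$, each with exactly $l$ edges. This includes the remote edge, clique, tree, star, cycle, matching and pseudoforest measures. Let $\operatorname{opt}$ be the maximum of $\operatorname{div}(S)$ over $k$-subsets of $P$.

**Theorem A.1.** *If $t\ge C\varepsilon^{-2}(\lambda+\log k)$, then with probability at least $2/3$, every $k$-subset $S$ satisfies $|\operatorname{div}(G(S))-\operatorname{div}(S)|\le\varepsilon\operatorname{opt}$.*

*Proof.* Choose $s_1,\dots,s_k$ by farthest-first traversal, and let $r$ be the distance from $s_k$ to the earlier points. These points are $r$-separated, so $\operatorname{opt}\ge lr$. The sets $P_i=P\cap B(s_i,r)$ cover $P$.

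By (2), $w(P_i-P_j)\le Cr\sqrt\lambda$. Moreover, the norms of any two vectors in $P_i-P_j$ differ by at most $4r$. Apply Lemma 1.3 to these $k^2$ sets with $u^2=\ln(6k^2)$. With probability at least $2/3$, every distance $\|p-q\|$ changes by at most $\frac\varepsilon2(\|p-q\|+r)$. Hence $\operatorname{div}(S)$ changes by at most $\frac\varepsilon2(\operatorname{div}(S)+lr)\le\varepsilon\operatorname{opt}$. ∎

Max $k$-coverage maximizes $\sum_p\max_{s\in S}\|p-s\|$ over $k$-subsets $S\subseteq P$.

**Theorem A.2.** *If $t\ge C\varepsilon^{-2}\lambda$, then with probability at least $2/3$, the cost of every solution to max spanning tree or max $k$-coverage changes by at most $\varepsilon$ times the optimum.*

*Proof.* By Lemma 1.3 applied to $P-P$, with probability at least $2/3$ every distance changes by at most $\varepsilon\operatorname{diam}(P)/2$. Each objective is a sum of at most $n$ terms, and each term changes by at most this amount. One endpoint $s$ of a diameter satisfies $\sum_p\|p-s\|\ge n\operatorname{diam}(P)/2$, and this bounds both optima from below. ∎

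## B Proofs in Section 3: The Sphere Instance

*Proof of Lemma 3.3.* Let $n$ be even and sufficiently large in terms of $m$ and $\eta$. The sphere $S^{m-1}$ can be partitioned into $n$ regions of equal measure and diameter at most $1/\sqrt m$ [Leo09]. Form $P$ by choosing distinct points, one from each region.

The average distance from any point of $\mathbb R^m$ to the sphere's points is at least $1$. Hence $\operatorname{med}(P)\ge n/2$, and $\operatorname{opt}(P)\ge n/4$.

**Transport between subsets.** A 1-Lipschitz function on the sphere has sub-Gaussian deviations at scale $1/\sqrt m$ [Ver18, §5.1]. Its average over a set of measure $a$ is therefore within $C\sqrt{(1+\ln(1/a))/m}$ of its mean. Apply this to unions of regions, and use Kantorovich–Rubinstein duality together with the integrality of the assignment polytope. It follows that any two nonempty sets $A,B\subseteq P$ of equal size admit a bijection of average length at most
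$$C\sqrt{(1+\ln(n/|B|))/m}.\tag{12}$$

**Quantizing the image.** Let $\pi^*$ maximize $\sum_p\|f(p)-f(\pi(p))\|$ over all permutations of $P$, and call the maximum $\Lambda$. Then $\Lambda$ is at least the maximum tour cost of $f(P)$, and at least twice its maximum matching cost. Put $\mu=\operatorname{med}(f(P))/n$. By Lemma 1.2, $n\mu\le\Lambda$.

Place the origin of $\mathbb R^t$ at a 1-median of $f(P)$. Partition $\mathbb R^t$ into grid cubes of side $\eta\mu/\sqrt t$, indexed by $z\in\mathbb Z^t$. (If $\mu=0$, use a single cell.) Let $B_z$ consist of the points mapped into cell $z$, and let $A_z=(\pi^*)^{-1}(B_z)$.

For a uniformly random point of $P$, the cell index satisfies $\mathbf E\|z\|_1\le t/\eta+t$. Comparing its law with the distribution proportional to $e^{-\eta\|z\|_1}$ bounds its entropy:
$$\sum_z\frac{|B_z|}n\ln\frac n{|B_z|}\le2t+t\ln(1+2/\eta).$$

Map each $A_z$ onto $B_z$ by the bijection from (12). By Jensen's inequality, the resulting permutation has cost at most $Cn\sqrt{t\ln(1/\eta)/m}$ in $P$. Since cells have diameter $\eta\mu$, any permutation that sends each $A_z$ onto $B_z$ has image cost at least $\Lambda-n\eta\mu\ge(1-\eta)\Lambda$.

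**Reducing the number of cycles.** The number of nonempty cells is $o(n)$ as $n\to\infty$, uniformly in $f$. Indeed, for every $R$, at most $n/R$ images lie outside $B(0,R\mu)$, and that ball meets at most $(2R\sqrt m/\eta+2)^m$ cells.

Fix a finite partition of the sphere, independent of $n$, into patches of diameter at most $1/\sqrt m$. Call the intersection of a patch with some $A_z$ a *class*. There are $o(n)$ nonempty classes.

Permute successors within classes so as to minimize the number of cycles. This adds at most $n/\sqrt m$ to the cost in $P$, and each $A_z$ is still sent onto $B_z$. Each class now lies on a single cycle, since otherwise swapping two successors would merge two cycles. So only $o(n)$ cycles remain.

**Patching.** We merge the remaining cycles by a standard patching step (cf. [She22]). Take an arc $ab$ of smallest image length, which is at most $\Lambda/n$, and an arc $a'b'$ on another cycle. Replacing these arcs by $ab',a'b$, or by $aa',bb'$ after reversing one cycle, merges the two cycles.

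By the triangle inequality, the four candidate arcs have total image length at least $2\|f(a')-f(b')\|$. So the better choice loses at most $\Lambda/n$ in the image. It adds at most $4$ to the cost in $P$.

After $o(n)$ steps we have a tour with image cost at least $(1-2\eta)\Lambda$ and original cost at most $Cn\sqrt{t\ln(1/\eta)/m}$. This proves the lemma for TSP.

For matching, split the tour into its two alternating perfect matchings. Each has image cost at most the matching optimum, and together they have at least $2(1-2\eta)$ times that optimum. So each has at least $1-4\eta$ times the optimum. Neither costs more in $P$ than the tour does. ∎

## C Proofs in Section 5: The Threshold Curve

*Proof of Lemma 5.3.* Among solutions containing $S\setminus F$, choose one that maximizes the sum of squared lengths, and let $F'$ be its set of remaining edges. By counting degrees, $F'$ has endpoint multiset $A$. Write its edges as $(a_i,b_i)$ for $i\le N$, with lengths $\ell_i$. In the case of a tour, orient them along the tour. Inequality (7) holds as before.

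Call $\{i,j\}$ *exceptional* if
$$\|a_i-b_j\|^2+\|a_j-b_i\|^2>\ell_i^2+\ell_j^2.$$
For matchings there are no exceptional pairs. For tours, two disjoint exceptional pairs cannot interleave in the cyclic order. Indeed, composing a cyclic permutation with two interleaving transpositions gives a cyclic permutation, so making both swaps would give a better tour. The exceptional pairs therefore form an outerplanar graph, and there are at most $2N$ of them.

Suppose $\ell_j\le\ell_i$. Then $\|a_i-b_j\|\le\|a_i-a_j\|+\ell_j$ and $\|a_j-b_i\|\le\|b_i-b_j\|+\ell_j$. With (7), this shows that every pair satisfies
$$\|a_i-b_j\|^2+\|a_j-b_i\|^2\le4(\ell_i^2+\ell_j^2).$$

Put $s=\sqrt{L\ell}$, $w_i=1/(\ell_i+s/N)$ and $\nu_i=w_i/\sum_jw_j$. Since $\sum_jw_j\ge N^2/(L+s)$, we have $\nu_i\le(L+s)/(Ns)$. Let $\tau_i$ be the total $\nu$-weight of the exceptional partners of $i$. Then
$$\sum_i\tau_i\le4(L+s)/s.$$

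Let $c=\sum_i\nu_i(a_i+b_i)/2$ and $Q_i=\|a_i-c\|^2+\|b_i-c\|^2$. The variance identity gives
$$\begin{aligned}\sum_i\nu_iQ_i&=\frac14\sum_{i,j}\nu_i\nu_j\big(\|a_i-a_j\|^2+\|b_i-b_j\|^2+\|a_i-b_j\|^2+\|a_j-b_i\|^2\big)\\&\le\sum_i\nu_i\ell_i^2\big(1+\tfrac32\tau_i\big).\end{aligned}$$
Since $w_i\ell_i\le1$, it follows that
$$\sum_iw_iQ_i\le L+6\ell(L+s)/s\le(L+s)(1+6\ell/s).$$
Finally, Cauchy–Schwarz, $\sum_i1/w_i=L+s$ and $\ell\le s$ give
$$\operatorname{med}(A)\le\sum_i\sqrt{2Q_i}\le\sqrt2\,(L+s)(1+3\ell/s)\le\sqrt2\,(L+7s).\qquad∎$$

*Proof of Theorem 5.1(b).* We refine the fractional matching argument of [GJK+25, §3]. We may assume that $t$ exceeds a large constant. If $n\le t^3$, then $D\le1+O(\sqrt{\ln t/t})$, and the claim follows by applying (1) to a fixed solution. So let $n>t^3$, and put $r=\psi(\ln(n/t^3))$. By (8), $r\ge\psi(\ln n)-\sqrt{6\ln t/t}$.

The directions $\theta_i=Ge_i/\|Ge_i\|$ are independent and uniform on $S^{t-1}$. By (1), replacing each $Ge_i$ by $\theta_i$ changes the optimum by at most $hn\sqrt{2/t}$ in expectation.

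Call $ij$ *long* if $\langle\theta_i,\theta_j\rangle\le-r$, so that $\|\theta_i-\theta_j\|\ge\sqrt{2+2r}$. The area of a spherical cap is at least the volume of its base disk. Hence a pair is long with probability
$$\beta\ge\frac1{2t}(1-r^2)^{t/2}=\frac{t^2}{2n}.$$

Form $2\lceil\sqrt t\rceil$ disjoint layers, each with $m=\lfloor n/(2\lceil\sqrt t\rceil)\rfloor$ points. Then $m\beta=\Omega(t^{3/2})$. Consider the bipartite graph of long pairs between two consecutive layers. The weights $1/\max\{\deg i,\deg j\}$ on its edges form a fractional matching.

Condition on $ij$ being an edge. By rotational invariance, each of the two degrees is distributed as $1+\mathrm{Bin}(m-1,\beta)$. Their maximum therefore has expectation at most $1+m\beta+2\sqrt{m\beta}$. By Jensen's inequality and the integrality of the bipartite matching polytope, the expected size of a maximum matching is at least
$$\frac{m^2\beta}{1+m\beta+2\sqrt{m\beta}}\ge m\big(1-O(t^{-3/4})\big).$$

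The union of these matchings over all consecutive layers is a set of disjoint paths, and it extends to a tour. Using only alternate pairs of layers gives a matching, which extends to a perfect matching. In either case the solution has at least $\frac{hn}2(1-O(t^{-1/2}))$ long edges in expectation. Since $\operatorname{opt}(P)=\frac{hn}2\sqrt2$, the expected ratio is at least
$$\sqrt{1+r}-O(t^{-1/2})\ge D-Ct^{-1/4}.\qquad∎$$
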